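\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{hyperref}

\title{Multiple Lie Bialgebroids and Drinfeld Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\def\co{\colon\thinspace}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\p}{\partial}
\newcommand{\dd}{\delta}
\newcommand{\w}{{\boldsymbol{w}}}
\newcommand{\R}{\mathbb R}
\newcommand{\fg}{\mathfrak g}
\newcommand{\sm}{\smallsetminus}
\newcommand{\Qt}{Q_{\mathrm{tot}}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\id}{id}

\begin{document}

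\begin{abstract}
Multiple Lie bialgebroids were introduced by Voronov, following
Mackenzie's work on doubles, and their relation with Drinfeld's theory
was left open. We show that they are strict finite-dimensional models for
the homotopy version of that theory. Namely, every finite-dimensional
homotopy Lie bialgebra of degree $k$ (a $k$-shifted Poisson structure on a
Lie $k$-algebra) is equivalent to a $k$-fold Lie bialgebroid. For
$k\geq 3$ the same holds for homotopy Lie bialgebroids near each point of
an open dense subset of the base. For $k=2$ this fails, and we give a
counterexample. We also determine which symplectic Lie $n$-algebroids,
$n\geq 3$, are multiple Drinfeld doubles near a regular point. The only
obstruction is a signature, which occurs for $n\equiv 2 \pmod 4$.
\end{abstract}

\maketitle

\section*{Introduction}

Drinfeld's theory of Lie bialgebras and their doubles has been extended
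to higher structures in two ways.

The first goes back to Mackenzie, who found that the double of a Lie
bialgebroid is a double Lie algebroid~\cite{mack}. Voronov~\cite{vor}
described double Lie algebroids by pairs of commuting homological vector
fields and used this to define \emph{$k$-fold Lie algebroids} and
\emph{$k$-fold Lie bialgebroids} for every $k$; see also~\cite{gr}. These
structures are strict. They consist of $k$ vector fields and one Poisson
bracket, all homogeneous for $k$ separate gradings. Paper~\cite{vor} ends
with the problem of relating them to Drinfeld's theory.

The second extension starts from Drinfeld's Lie
quasi-bialgebras~\cite{drin} and lets all identities hold up to homotopy.
It leads to $k$-shifted Poisson structures on Lie
$k$-algebroids~\cite{cptvv}, which we call \emph{homotopy Lie
bialgebroids of degree $k$}. On an ordinary Lie algebra, $k=1$ gives Lie
quasi-bialgebras and $k=2$ gives invariant symmetric tensors. These are
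the classical limits of Drinfeld's quasi-Hopf and quasitriangular
quasi-Hopf algebras; see~\cite{saf}.

Keeping only the total grading turns a structure of the first kind into
one of the second kind. The result looks very special, since it has no
higher Poisson brackets and most components of its vector field vanish.
The aim of this paper is to show that, up to equivalence, it is not
special at all.

We prove that \emph{every finite-dimensional homotopy Lie bialgebra of
degree $k$ is equivalent to a $k$-fold Lie bialgebroid}. The base of this
bialgebroid is an open ball, even though the original base is a point.
For $k\geq 3$ we prove the same for homotopy Lie bialgebroids near every
regular point; such points form an open dense set. For the doubles
themselves we obtain a recognition theorem: \emph{near a regular point, a
symplectic $Q$-manifold of degree $n\geq 3$ is equivalent to the double
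of an $(n-1)$-fold Lie bialgebroid if and only if its signature is zero}.
Both bounds are sharp. The statements are local on the base, and we do
not settle the case of a general singular point.

The picture behind the proofs is as follows. An $n$-fold double has $n$
Lagrangian faces. Their pairwise intersections are again Lagrangian, in
one degree lower, and so on down to the base. Conversely, we show that
every such \emph{Lagrangian cube}, given only up to homotopy, comes from
a strict double. It remains to build a cube one face at a time. For this
we cut each symplectic manifold that appears at its middle degree. Only
quadratic forms obstruct the cutting, and their signatures can be
cancelled. The one exception is degree $2$, where the middle part can be
a non-abelian quadratic Lie algebra. It is the source of our
counterexample.

The earlier work known to us mostly passes from strict objects to
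homotopy ones, and concerns double structures~\cite{mt,jotz,akr}. In the
opposite direction, for $k=1$, dynamical $r$-matrices produce Lie
bialgebroids from certain classes of Lie quasi-bialgebras~\cite{am,pp}.
If the base is kept fixed, the case $k=1$ is the Dirac complement
problem~\cite{arz}. Our contribution lies in $k\geq 2$, where we know of
no previous general result.

Several of our tools have known sources. The passage from cubes to
multiple structures is an infinitesimal form of Loday's
construction~\cite{loday}. Lagrangian cubes are a form of iterated
Lagrangian intersections~\cite{ptvv,bb,chs}, and their linear algebra is
that of Ranicki's algebraic Poincar\'e ads~\cite{ran}. Splitting
coordinates at the middle degree is familiar from the Darboux theorems
for negatively shifted symplectic structures~\cite{bbj,js}.

Sections~\ref{sec.defs} and~\ref{sec.back} contain the definitions and
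background, and Section~\ref{sec.main} the main statements.

In Section~\ref{sec.cubes} we show that Lagrangian cubes give doubles.

In Section~\ref{sec.constr} we construct the cubes and prove the positive
results.

In Section~\ref{sec.exc} we give the counterexamples, and in
Section~\ref{sec.appl} some applications.

\subsection*{Terminology and notation}

All manifolds are smooth, real, finite-dimensional and non-negatively
graded. Parity is the total \emph{degree} modulo $2$. The \emph{base} is
the part of degree zero. A manifold has degree $\leq k$ if all its
coordinates do. A $Q$-manifold carries a homological vector field $Q$ of
degree $1$. Vector fields act on forms by the Lie derivative. The de Rham
differential is denoted by $\dd$, and $\dd z$ has the same degree as $z$.
For a graded vector space $S$, the $Q$-manifold $T[1]S$ has coordinates
$s$ and $t=Qs$. We write $\pm$ for signs whose values play no role.

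\section{Multiple and homotopy Lie bialgebroids}\label{sec.defs}

After complete parity reversion, a $k$-fold vector bundle is a manifold
with $k$ gradings $\w_1,\dots,\w_k$, called \emph{weights}, such that
each coordinate has weights in $\{0,1\}^k$. Its degree is $\sum\w_i$. Let
$e_i$ denote the standard basis of $\mathbb Z^k$.

\begin{definition}[\cite{vor}]
A \textbf{$k$-fold Lie algebroid} is given by commuting homological
vector fields $Q_1,\dots,Q_k$ of weights $e_1,\dots,e_k$ on such a
manifold. It is a \textbf{$k$-fold Lie bialgebroid} if there is also a
Poisson bracket of weight $(-1,\dots,-1)$ for which all $Q_i$ are
derivations.
\end{definition}

We call an $n$-fold Lie algebroid $D$ an \textbf{$n$-fold double} if it
has a symplectic form of weight $(1,\dots,1)$ preserved by all $Q_i$. Its
\emph{faces} are the Lagrangian submanifolds $D_i=\{\w_i=0\}$.

\begin{proposition}[cf.~\cite{vor,gr}]\label{prop.double}
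The $n$-fold doubles are exactly the cotangent doubles of $(n-1)$-fold
Lie bialgebroids. The bialgebroid is recovered as the face $D_1$.
\end{proposition}

\begin{proof}
The symplectic form has weight one for $\w_1$, so it identifies $D$ with
the shifted cotangent bundle of $D_1$. The fields $Q_j$ have commuting
Hamiltonians $H_j$ of weights $(1,\dots,1)+e_j$. For $j\neq 1$ the
function $H_j$ is linear in the momenta and defines a vector field on
$D_1$. The function $H_1$ is quadratic and defines a bracket. The
equations $\{H_i,H_j\}=0$ are the axioms of a bialgebroid.
\end{proof}

The other faces are the duals of $D_1$, and they are bialgebroids for the
same reason.

\begin{definition}
A \textbf{homotopy Lie bialgebroid of degree $k$} is a manifold $L$ of
degree $\leq k$ together with a function $\Theta$ of degree $k+2$ on
$X=T^*[k+1]L$ such that $\{\Theta,\Theta\}=0$ and $\Theta|_L=0$. The
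symplectic $Q$-manifold $X$, with $Q=\{\Theta,\cdot\}$, is its
\emph{double}. If the base is a point, we speak of a \textbf{homotopy Lie
bialgebra}.
\end{definition}

The part of $\Theta$ linear in the momenta makes $L$ a Lie $k$-algebroid.
The remaining parts are a bracket of degree $-k$ and its higher
homotopies. For $k=1$ these objects are the quasi-Lie bialgebroids,
cf.~\cite{roy1}. For $k=2$ they include the weak Lie $2$-bialgebras
of~\cite{csx}. A $k$-fold Lie bialgebroid is an example, with
$\Theta=\sum H_j$.

\section{$Q$-manifolds and Lagrangians: some background}\label{sec.back}

\subsection{Germs}

A \emph{germ} means the germ of a $Q$-manifold at a point $0$ of its
base. At each point $x$ of the base, the linear part of $Q$ makes the
graded tangent space a chain complex $T_xZ$. Its differential $\p$ has
degree $-1$. We write $TZ$ for $T_0Z$.

A morphism of germs is an \emph{equivalence} if it induces an isomorphism
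on $H(TZ)$; it then does so at all nearby points. It is a
\emph{submersion} if it is surjective on tangent spaces, and it is
\emph{wide} if it is surjective on $H_0$. A germ is \emph{minimal} if
$\p=0$ at the point $0$. By the inverse function theorem, an equivalence
of minimal germs is an isomorphism.

The next two statements are standard; cf.~\cite{bblm}.

\begin{proposition}\label{prop.split}
Every germ is isomorphic to $Z_0\times T[1]S$ with $Z_0$ minimal. The
splitting can be made compatible with any further gradings for which $Q$
is homogeneous.
\end{proposition}

\begin{proof}
Choose homogeneous coordinates $z$, $s$, $t=Qs$ such that the functions
$Qz$ have no linear terms at $0$.

Suppose that one of the $s$ has degree zero. Put $\iota=\p/\p t$ for the
corresponding $t$, and $Y=[Q,\iota]$. Then $Ys=1$, $Yt=0$ and
$[Y,\iota]=[Y,Q]=0$. The functions killed by $\iota$ and $Y$ form a
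$Q$-stable algebra, which restricts isomorphically to $\{s=t=0\}$. This
splits off the pair $(s,t)$.

We may thus assume that all $s$ have positive degree. Let $J$ be the
ideal generated by all $s$ and $t$, and let $E=[Q,\sum s\,\p/\p t]$. Then
$Es=s$, $Et=t$ and $Ez\in J$, so $E$ acts on $J^l/J^{l+1}$ as
multiplication by $l$. In each degree $J^l$ vanishes for large $l$. Hence
$\ker E$ is a $Q$-stable algebra complementary to $J$.
\end{proof}

\begin{proposition}\label{prop.poinc}
Let $\Omega$ be a form on $A\times T[1]S$ with $Q\Omega=0$ whose pullback
to $A$ is zero. Then $\Omega=Q\beta$, where $\beta$ pulls back to zero on
$A$ and is closed if $\Omega$ is.
\end{proposition}

\begin{proof}
Put $\kappa=\sum s\,\p/\p t$. The field $[Q,\kappa]$ generates the
dilations $m_\lambda$ of $T[1]S$. Take
$\beta=\int_0^1\kappa\,(m_\lambda^*\Omega)\,d\lambda/\lambda$.
\end{proof}

We shall also use the following observation. Let $x^a$ be some of the
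coordinates of degree zero, and let $R_a$ be functions of positive
degree. Then
\begin{equation}\label{eq.obs}
 \dd\Bigl(\sum R_a\,\dd x^a\Bigr)=0\quad\Longrightarrow\quad R_a=0 .
\end{equation}
Indeed, each $R_a$ must be independent of the coordinates of positive
degree.

\subsection{Lagrangian pairs}

We use the homotopy invariant notions of~\cite{ptvv,ps}. A
\emph{symplectic germ of degree $n$} is a germ $X$ with a closed $2$-form
$\omega$ of degree $n$ such that $Q\omega=0$ and $\omega$ is
non-degenerate on $H(TX)$. For $n\equiv 2\pmod 4$ the form on $H_{n/2}$
is symmetric, and its signature is the \emph{signature} of $X$. For other
$n$ we set the signature equal to zero.

A \emph{Lagrangian} in $X$ is a morphism $f\co L\to X$ together with a
closed $2$-form $h$ of degree $n-1$ such that $Qh=f^*\omega$, subject to
the following condition. Let $\Fib_j=TL_j\oplus TX_{j+1}$ be the homotopy
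fiber of the tangent map. Then the pairing
\begin{equation}\label{eq.lag}
 \Fib_j\times TL_{n-1-j}\to\R,\qquad
 \bigl((l,x),l'\bigr)\mapsto h(l,l')\pm\omega(x,fl'),
\end{equation}
must be perfect on homology. If $f$ is a submersion, this says that $h$
pairs the kernel of the tangent map with $TL$ perfectly on homology.

By the long exact sequence, the image of $H(TL)$ in $H(TX)$ is its own
orthogonal complement. In particular, \emph{a symplectic germ that has a
Lagrangian has signature zero}.

A map of pairs $(X',L')\to(X,L)$ is an \emph{equivalence} if it consists
of equivalences $\varphi\co X'\to X$ and $\psi\co L'\to L$ with
$f\psi=\varphi f'$, and
\[
 \varphi^*\omega=\omega'+Q\beta,\qquad
 \psi^*h=h'+f'^*\beta+Q\gamma
\]
for some closed $2$-forms $\beta$ and $\gamma$. Two pairs are
\emph{equivalent} if they are joined by a chain of equivalences. For
symplectic germs the definition is the same with $L$ omitted. By
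Propositions~\ref{prop.split} and~\ref{prop.poinc}, every pair is
equivalent to a pair of minimal germs.

A homotopy Lie bialgebroid is a wide Lagrangian in its double, with
$h=0$. Two germs of homotopy Lie bialgebroids are called
\textbf{equivalent} if these pairs are equivalent.

\begin{proposition}\label{prop.fact}
A wide Lagrangian $(f\co A\to X,\,h)$ extends to an equivalent Lagrangian
$\tilde f\co A\times T[1]S\to X$ which is a submersion.
\end{proposition}

\begin{proof}
For each coordinate $z^i$ of positive degree on $X$, introduce $s^i$ of
degree one less, and $t^i=Qs^i$. On $X\times T[1]S$ consider the vector
field $R=[Q,\sum s^i\,\p/\p z^i]$. It has degree zero, commutes with $Q$
and vanishes on $X$. Let $\Phi$ be its flow at time one, and put
$\tilde f=\mathrm{pr}_X\circ\Phi\circ(f\times\id)$.

The tangent map of $\tilde f$ sends $\p/\p t^i$ to $\p/\p z^i$, so it is
onto in positive degrees. In degree zero its image is
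$f(TA_0)+\p(TX_1)$, which is everything since $f$ is wide. Finally,
$\tilde f^*\omega-f^*\omega=Q\beta$ by Proposition~\ref{prop.poinc}, and
we extend $h$ as $h+\beta$.
\end{proof}

\section{Main statements}\label{sec.main}

A point of the base of a symplectic $Q$-manifold $X$ is \emph{regular} if
the dimensions of the spaces $H_j(T_xX)$ are constant near it. For a
homotopy Lie bialgebroid $L$ with double $X$ we require in addition that
the dimensions of $H_j(T_xL)$ and the ranks of the maps
$H_j(T_xL)\to H_j(T_xX)$ be constant near it. All these numbers are
determined by the ranks of finitely many vector bundle maps. Therefore
\emph{regular points form an open dense set}.

\begin{theorem}[Strict Models of Homotopy Bialgebroids]\label{thm.bi}\
\begin{enumerate}
\item[(a)] For every $k\geq 1$, every homotopy Lie bialgebra of degree
$k$ is equivalent to a $k$-fold Lie bialgebroid.
\item[(b)] For $k\geq 3$, the germ of a homotopy Lie bialgebroid of
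degree $k$ at a regular point is equivalent to a $k$-fold Lie
bialgebroid.
\item[(c)] There is a homotopy Lie bialgebroid of degree $2$, all of
whose points are regular, such that none of its germs is equivalent to a
double Lie bialgebroid.
\end{enumerate}
\end{theorem}

\begin{theorem}[Recognition of Multiple Doubles]\label{thm.sym}
Let $n\geq 3$. The germ of a symplectic $Q$-manifold of degree $n$ at a
regular point is equivalent to an $n$-fold double if and only if its
signature is zero. For $n=2$ the signature is not the only obstruction,
even over a point.
\end{theorem}

\begin{remark}
There is no signature condition in Theorem~\ref{thm.bi}. For example,
consider $\R[3]$ with coordinate $v$ and bracket $\{v,v\}=1$. It is
equivalent to a $6$-fold Lie bialgebroid, but not to a $6$-fold double.
\end{remark}

\section{Lagrangian cubes}\label{sec.cubes}

\subsection{Definition and duality}

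Let $(X,\omega)$ be a symplectic germ of degree $n$, and let
$I=\{1,\dots,n\}$.

\begin{definition}
A \textbf{Lagrangian cube} over $X$ consists of germs $F_\sigma$, for
$\sigma\subset I$, with closed $2$-forms $h_\sigma$ of degree
$n-|\sigma|$. We require $(F_\varnothing,h_\varnothing)=(X,\omega)$ and
the following conditions for $\sigma\neq\varnothing$.
\begin{enumerate}
\item[(i)] $F_\sigma$ comes with a submersion onto
$B_\sigma=\varprojlim_{\tau\subsetneq\sigma}F_\tau$.
\item[(ii)] $Qh_\sigma=\Omega_\sigma$, where
$\Omega_\sigma=\sum_{i\in\sigma}(-1)^{\#\{j\in\sigma:\,j<i\}}
h_{\sigma\sm i}$.
\item[(iii)] $h_\sigma$ pairs $C_\sigma=\ker(TF_\sigma\to TB_\sigma)$
with $TF_\sigma$ perfectly on homology.
\end{enumerate}
\end{definition}

Let $z_\varnothing$ be coordinates on $X$, and let $z_\sigma$ be fiber
coordinates for $F_\sigma\to B_\sigma$. Then $F_\sigma$ has coordinates
$z_\tau$ with $\tau\subset\sigma$, and $B_\sigma$ has coordinates
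$z_\tau$ with $\tau\subsetneq\sigma$. Thus
$TF_\sigma=\bigoplus_{\tau\subset\sigma}C_\tau$ as a graded space, with
$C_\varnothing=TX$. For $U\subset\rho$ we have the subcomplex
\[
 K^\rho_U=\bigoplus_{U\subset\tau\subset\rho}C_\tau
 =\bigcap_{i\in U}\ker\bigl(TF_\rho\to TF_{\rho\sm i}\bigr).
\]
The next two propositions use only the faces mentioned in them and their
subfaces, so they apply to partly constructed cubes.

\begin{proposition}\label{prop.dual}
The form $h_\rho$ pairs $K^\rho_U$ with $K^\rho_{\rho\sm U}$ perfectly on
homology.
\end{proposition}

\begin{proof}
Each form $h_{\rho\sm j}$ vanishes on one of the two complexes, so the
pairing is compatible with $\p$. We use induction on $|\rho|$ and then on
$|U|$. The case $U=\varnothing$ is (iii), or the non-degeneracy of
$\omega$ if $\rho=\varnothing$.

Let $\rho$ be the disjoint union of $U$, $\{i\}$ and $V$. There are exact
sequences
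\[
 0\to K^\rho_{U\cup i}\to K^\rho_U\to K^{\rho\sm i}_U\to 0,\qquad
 0\to K^\rho_{V\cup i}\to K^\rho_V\to K^{\rho\sm i}_V\to 0 .
\]
For $a\in K^\rho_U$ and $b\in K^\rho_V$, condition (ii) reads
$h_\rho(\p a,b)\pm h_\rho(a,\p b)=\pm h_{\rho\sm i}(a,b)$. Hence the
pairings map the long exact sequence of the first extension to the dual
of that of the second, commuting up to sign. The pairings on
$K^\rho_U\times K^\rho_{V\cup i}$ and on
$K^{\rho\sm i}_U\times K^{\rho\sm i}_V$ are perfect by induction. By the
five lemma, so is the pairing on $K^\rho_{U\cup i}\times K^\rho_V$.
\end{proof}

\begin{proposition}\label{prop.horn}
Let $\sigma\neq\varnothing$.
\begin{enumerate}
\item[(a)] If all proper faces of $\sigma$ are given, then
$(B_\sigma,\Omega_\sigma)$ is a symplectic germ of degree
$n+1-|\sigma|$.
\item[(b)] If $1\notin\sigma$ and all faces $(\sigma\cup 1)\sm i$ with
$i\in\sigma$ are given, then $B_\sigma$ has signature zero.
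\end{enumerate}
\end{proposition}

\begin{proof}
Let $\sigma=\{i_1,\dots,i_l\}$. Put $U=\varnothing$ in case (a) and
$U=\{1\}$ in case (b), and let $\rho_j=(\sigma\cup U)\sm i_j$. Consider
the germ with coordinates $z_\tau$, where $\tau\subset\sigma\cup U$ and
$\tau\not\supset\sigma$. Let $G$ be its tangent complex, and let
$G'\subset G$ be the sum of the $C_\tau$ with $\tau\supset U$. Let
$b=\sum_j\pm h_{\rho_j}$, with the signs from $\Omega_{\sigma\cup U}$.

Terms cancel in pairs in $Qb$. In case (a) the germ is $B_\sigma$, and we
have $b=\Omega_\sigma$ and $Qb=0$. In case (b) the germ submerses onto
$B_\sigma$ with kernel $G'$, and $Qb=-\Omega_\sigma$. So in both cases it
suffices to show that $b$ pairs $G'$ with $G$ perfectly on homology. In
case (b) this exhibits a Lagrangian in $B_\sigma$.

Let $G'_j\subset G'$ be given by $\tau\supset U\cup\{i_1,\dots,i_{j-1}\}$,
and $G_j\subset G$ by $\tau\supset\{i_{j+1},\dots,i_l\}$. These are
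filtrations by subcomplexes. The form $h_{\rho_q}$ vanishes on $G'_j$ for
$q<j$ and on $G_j$ for $q>j$. Therefore $b(G'_j,G_{j-1})=0$, and $b$
induces $\pm h_{\rho_j}$ on
\[
 G'_j/G'_{j+1}\times G_j/G_{j-1}
 =K^{\rho_j}_{U\cup\{i_1,\dots,i_{j-1}\}}\times
  K^{\rho_j}_{\{i_{j+1},\dots,i_l\}}.
\]
These pairings are perfect by Proposition~\ref{prop.dual}.
\end{proof}

Thus conditions (ii) and (iii) say that $F_\sigma$ is a Lagrangian in
$B_\sigma$.

\subsection{From cubes to doubles}

\begin{theorem}\label{thm.cube}
For every Lagrangian cube over $X$ there is an $n$-fold double $D$ such
that the pairs $(X,F_{\{1\}})$ and $(D,D_1)$ are equivalent.
\end{theorem}

\begin{proof}
\emph{Step 1: an auxiliary manifold.} Apply the functor $T[1]$ to $F_I$
$n$ times, and let $d_1,\dots,d_n$ be the de Rham vector fields. The
coordinates are $d^Uz_\tau$, where $d^U=\prod_{i\in U}d_i$ for
$U\subset I$. Such a coordinate has weight $\sum_{i\in U}e_i$ and
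\emph{internal degree} $\deg z_\tau$. The lift of $Q$ anticommutes with
all $d_i$.

Let $\widetilde X$ be the submanifold on which $d^Uz_\tau=0$ unless
$U\subset\tau$. The fields $d_i$ are tangent to it. So is $Q$, because
$Qz_\tau$ depends only on the $z_{\tau'}$ with $\tau'\subset\tau$. By
construction,
\begin{equation}\label{eq.kill}
 d_i\ \text{annihilates all forms pulled back from}\ F_\sigma,
 \quad\text{if } i\notin\sigma .
\end{equation}
We equip $\widetilde X$ and its submanifold
$\widetilde X_1=\{\w_1=0\}$ with the field $\Qt=Q+\sum d_i$.

By~\eqref{eq.kill}, the projections $\widetilde X\to X$ and
$\widetilde X_1\to F_{\{1\}}$ are morphisms of $Q$-manifolds. They are
equivalences. Indeed, the kernels of their tangent maps are filtered by
$\tau$. Each quotient is the tensor product of $C_\tau$ with the Koszul
complex on the non-empty set $\tau$, respectively $\tau\sm 1$, and is
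therefore acyclic.

\emph{Step 2: the form.} Put $\sigma_j=\{1,\dots,j\}$ and
\[
 \omega_j=d_1\cdots d_j\,h_{\sigma_j},\qquad
 \beta_j=d_1\cdots d_{j-1}\,h_{\sigma_j}.
\]
These are closed $2$-forms, and $\omega_0=\omega$. From (ii)
and~\eqref{eq.kill} we obtain
\[
 d_i\omega_j=0,\qquad Q\omega_j=0,\qquad
 \Qt\beta_j=\pm\omega_j\pm\omega_{j-1},
\]
and in particular $\Qt\beta_1=\omega_0+\omega_1$. Hence
$\omega=\widetilde\omega+\Qt\beta$, where $\widetilde\omega=\pm\omega_n$
and $\beta=h_{\{1\}}+\sum_{j\geq2}\pm\beta_j$. The forms
$\widetilde\omega$ and $\beta_j$ with $j\geq 2$ have $\w_1=1$, so they
vanish on $\widetilde X_1$. Thus $(\widetilde X,\widetilde X_1)$, with the
forms $\widetilde\omega$ and $0$, is equivalent to $(X,F_{\{1\}})$.

The form $\widetilde\omega$ has weight $(1,\dots,1)$ and internal degree
zero. For the field $Q$ alone, the part of $T\widetilde X$ of weight
$\sum_{i\in U}e_i$ is the complex $K^I_U$. At the origin,
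$\widetilde\omega$ pairs $K^I_U$ with $K^I_{I\sm U}$ by $\pm h_I$.

\emph{Step 3: removing the internal degree.} The form $h_I$ has degree
zero, so Proposition~\ref{prop.dual} gives
$H_j(K^I_U)\cong H_{-j}(K^I_{I\sm U})^*$. Both complexes lie in
non-negative degrees. Hence \emph{their homology is concentrated in
degree zero}.

Apply Proposition~\ref{prop.split} to $\widetilde X$ with the field $Q$,
respecting the weights. We get $\widetilde X\cong D\times T[1]S$, where
the tangent space of $D$ is $\bigoplus_UH_0(K^I_U)$. All coordinates on
$D$ have internal degree zero and weights in $\{0,1\}^n$, and $Q$
vanishes on $D$.

By Proposition~\ref{prop.poinc}, the functions and forms on $D$ are
exactly those on $\widetilde X$ that have internal degree zero and are
killed by $Q$. Hence the fields $d_i$ and the form $\widetilde\omega$
descend to $D$. The form is non-degenerate there by
Proposition~\ref{prop.dual}, so $D$ is an $n$-fold double.

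The projection $\widetilde X\to D$ is a quasi-isomorphism of tangent
complexes for $Q$ in each weight. Filtering by weights, we see that it is
an equivalence for $\Qt$. The same holds for $\widetilde X_1\to D_1$.
\end{proof}

\section{Construction of the cubes}\label{sec.constr}

\subsection{Filtered germs}

The germs $B_\sigma$ need not be regular when $X$ is. We therefore need a
class of germs which is stable under our constructions.

A \emph{filtered germ} is a germ with homogeneous coordinates, each
assigned an \emph{order} $0$, $1$ or $2$, such that $Q$ does not raise
the order. Here $\dd z$ has the order of $z$. A function or form has
order $\leq w$ if it is a sum of monomials of total order $\leq w$ in the
variables of positive order, with coefficients depending arbitrarily on
the variables of order zero. Morphisms of filtered germs must not raise
the order, and \emph{all the forms $\omega$ and $h$ must have order
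$\leq 2$}.

Linearize at the origin and keep only the terms of top order. This gives
complexes $\gr TZ$ graded by order, maps that preserve this grading, and
forms that pair order $w$ with order $2-w$. For filtered germs, the words
\emph{minimal}, \emph{equivalence}, \emph{submersion}, \emph{wide},
\emph{symplectic}, \emph{Lagrangian} and \emph{signature} will refer to
$\gr T$. A filtered map is surjective, or a quasi-isomorphism, whenever
its associated graded map is. Hence a filtered Lagrangian cube is a
Lagrangian cube in the previous sense. The signature of a filtered germ
is that of its part of order $1$.

The inverse function theorem holds for filtered germs, by applying it
first in order $0$, then in order $1$, then in order $2$. In particular,
the germs $B_\sigma$ built from filtered submersions are filtered.
Propositions~\ref{prop.poinc} and~\ref{prop.fact} remain valid if $s^i$
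and $t^i$ are given the order of $z^i$. Indeed, the flow $\Phi$ is found
in orders $1$ and $2$ from inhomogeneous linear equations, so it does not
raise the order. Propositions~\ref{prop.dual} and~\ref{prop.horn} are
statements of linear algebra and apply to $\gr T$.

\begin{proposition}\label{prop.cut}
A filtered symplectic germ $(Z,\Omega)$ of degree $m\geq 1$ and signature
zero has a wide filtered Lagrangian.
\end{proposition}

\begin{proof}
\emph{Step 1.} Choose linear coordinates $s$, homogeneous in degree and
order, such that the top-order linear parts of the $Qs$ form a basis of
the image of the differential on $\gr T^*Z$. The submanifold
$\{s=Qs=0\}$ is a minimal filtered germ, and its inclusion is an
equivalence. So we may assume that $Z$ is minimal. Then all coordinates
have degree at most $m$. At the origin, $\Omega$ pairs those of degree
$j$ and order $w$ perfectly with those of degree $m-j$ and order $2-w$.

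Let $x^a$ be the coordinates of degree zero and order zero. If $m$ is
even, let $v^i$ be the coordinates of degree $m/2$ and order $1$. The
coefficient of $\dd v^i\dd v^j$ in $\Omega$ is a non-degenerate matrix
$g_{ij}(x)$. It is either skew-symmetric, or symmetric of signature zero.
After a linear change of the $v^i$ depending on $x$, there is a
coordinate subspace $W$ which is Lagrangian for all $x$.

Define $Z'\subset Z$ by setting to zero
\begin{itemize}
\item the coordinates of order $0$ and positive degree;
\item the coordinates of order $1$ and degree $>m/2$;
\item the coordinates $v^i$ transverse to $W$.
\end{itemize}
On $Z'$ every function of order $0$ and positive degree vanishes. So does
every function of order $\leq 1$ and degree $>m/2$. Hence $Q$ is tangent
to $Z'$, and $Qx^a=0$ on $Z'$.

\emph{Step 2.} Contraction with the Euler field gives
$\Omega|_{Z'}=\dd\alpha$, where $\alpha$ has degree $m$ and order
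$\leq 2$. Let $p_b$ be the coordinates of degree $m$ and order $2$. Then
$\alpha$ is a sum of terms
\[
 \dd p,\qquad p\,\dd x,\qquad v\,\dd v,\qquad v\,v\,\dd x,
\]
with coefficients depending on $x$. Terms of the first kind reduce to the
second modulo exact forms. Since $g$ vanishes on $W$, the terms of the
third kind reduce in the same way to the fourth. Thus
\[
 \Omega|_{Z'}=\dd\Bigl(\sum P_a\,\dd x^a\Bigr),\qquad
 P_a=\sum G_a^b(x)\,p_b+(\text{quadratic in } v).
\]
The matrix $G(0)$ is invertible by non-degeneracy, so the $P_a$ can be
used as coordinates. From $Q\Omega=0$ and~\eqref{eq.obs} we get
$QP_a=0$.

Hence $A=\{P=0\}\subset Z'$ is a $Q$-submanifold on which $\Omega$
vanishes. Its graded tangent space consists of degree $0$ in order $0$,
of degrees $<m$ in order $2$, and of $W$ together with degrees $<m/2$ in
order $1$. This is a Lagrangian subspace containing everything of degree
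zero. So $A$, with $h=0$, is a wide Lagrangian.
\end{proof}

\begin{theorem}\label{thm.ext}
Let $L$ be a wide filtered Lagrangian in a filtered symplectic germ $X$
of degree $n$. Then $(X,L)$ is equivalent to $(D,D_1)$ for an $n$-fold
double $D$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm.cube} it suffices to construct a filtered Lagrangian
cube. Let $F_{\{1\}}$ be obtained from $L$ by
Proposition~\ref{prop.fact}. We construct the remaining faces by
induction on $l=|\sigma|$. Put $m=n+1-l$. Each $B_\sigma$ is symplectic
of degree $m$ by Proposition~\ref{prop.horn}(a). Whenever its signature
is zero, Propositions~\ref{prop.cut} and~\ref{prop.fact} supply
$F_\sigma$.

First consider the sets $\sigma$ containing $1$, for $l\geq 2$. Suppose
that $m\equiv2\pmod 4$ and that $B_\sigma$ has non-zero signature.
Multiply the face $F_{\sigma\sm1}$ by $\R^r[m/2]$, with $Q=0$ and
coordinates of order $1$. Add a constant definite form on this factor to
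$h_{\sigma\sm1}$, which has degree $m$. Conditions (i)--(iii) are
preserved, and the signature of $B_\sigma$ changes by $r$ with whichever
sign we choose. So we can make it zero.

The face $\sigma\sm 1$ lies in no other set of size $l$ that contains
$1$. Thus these corrections are independent, and they do not alter $X$ or
$F_{\{1\}}$. We make all of them and then construct $F_\sigma$ for all
$\sigma$ of size $l$ containing $1$.

For the remaining sets of size $l$, the signature of $B_\sigma$ is now
zero by Proposition~\ref{prop.horn}(b). This completes the induction.
\end{proof}

\subsection{Regular germs are filtered}

At a regular point we pass to minimal germs. Regularity then says that
$\p$ vanishes at all points of the base near $0$. In other words,
\emph{$Q$ has no terms linear in the coordinates of positive degree}. In
particular, it kills functions of degree zero. For a pair, the linear
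part of $f$ has constant rank in each degree.

\begin{proposition}\label{prop.regX}
Let $X$ be a regular minimal symplectic germ of degree $n\geq 3$. Give a
coordinate order $0$, $1$ or $2$ according as its degree is less than,
equal to, or greater than $n/2$. Then $X$ is a filtered symplectic germ.
\end{proposition}

\begin{proof}
All coordinates have degree at most $n$. A monomial of order $\geq 3$ has
degree $\geq n+1$. Thus $\omega$ has order $\leq 2$, and its value at the
origin is homogeneous of order $2$.

If $y$ has order $0$, a term of positive order in $Qy$ would be linear,
for reasons of degree. If $v$ has order $1$, then $n\geq 4$ and
$n/2+1<n$, so a term of order $\geq2$ in $Qv$ would also be linear.
Therefore $Q$ can raise the order only on the coordinates $p_b$ of degree
$n$.

Let $R_b$ be the part of $Qp_b$ of order $\geq 3$. As in the proof of
Proposition~\ref{prop.cut},
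\[
 \omega=\dd\Bigl(\sum G_a^b(x)\,p_b\,\dd x^a\Bigr)
 +(\text{terms free of } p),
\]
with $G$ invertible. The part of the equation $Q\omega=0$ of order
$\geq 3$ is $\dd(\sum G^b_aR_b\,\dd x^a)=0$. So $R_b=0$
by~\eqref{eq.obs}.
\end{proof}

Now let $(f\co L\to X,\,h)$ be a regular minimal pair coming from a
homotopy Lie bialgebroid of degree $n-1\geq 2$. It is wide, and $L$ has
degree $\leq n-1$. Put $\mu=\lfloor n/2\rfloor$. The coordinates of
degree $\mu$ on $X$ have order $\varepsilon$, where $\varepsilon=0$ for
odd $n$ and $\varepsilon=1$ for even $n$.

In each of the degrees $\mu$ and $n-1$, choose coordinates on $L$ as
follows. Take a maximal set of pullbacks of coordinates on $X$ that is
independent at $0$, and complete it to a coordinate system. In degree
$\mu$ we denote the pullbacks by $z$ and the other coordinates by $v$. In
degree $n-1$ we denote them by $b'$ and $b''$. Assign orders on $L$ by
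\begin{equation}\label{eq.orders}
 \text{degree}<\mu:\ 0,\qquad z:\ \varepsilon,\qquad
 v:\ \varepsilon+1,\qquad \text{degree}>\mu:\ 2 .
\end{equation}

\begin{proposition}\label{prop.regL}
For $n\geq 4$, these orders make $L$ a wide filtered Lagrangian in $X$.
\end{proposition}

\begin{proof}
\emph{Orders below the top degree.} On $L$ a monomial of order $\geq 3$
has degree $\geq n$. So $h$ has order $\leq 2$. The same holds for the
pullbacks of coordinates of degree $\leq n-1$, and for $Q$ applied to
coordinates of degree $\leq n-2$.

By constancy of rank, the pullback of a coordinate of degree $\mu$ is
linear in the $z$ modulo products of coordinates of lower degree. Hence
$f^*$ does not raise the order of any coordinate of degree $\leq n-1$.

The field $Q$ on $X$ is filtered and has no linear terms. Since
$Qf^*=f^*Q$, it follows that $Q$ does not raise the order of $z$ or of
$b'$. It does not raise the order of coordinates of degree $<\mu$, since
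it has no linear terms on $L$ either. For odd $n$ it does not raise the
order of $v$, because $\mu\geq 2$ gives $\mu+1<2\mu$.

\emph{The top degree.} It remains to consider $Qb''_\beta$ and $f^*p_i$,
where $p_i$ are the coordinates of degree $n$ on $X$. Let $R_\beta$ and
$R'_i$ be their parts of order $\geq 3$. Let $u^a$ be the coordinates of
degree zero on $L$. Write the terms of $h$ containing $b''$, and those of
$\omega$ containing $p$, as in the previous proof. The part of
$Qh=f^*\omega$ of order $\geq 3$ then reads
\[
 \dd\Bigl(\sum\bigl(G_a^\beta R_\beta+G_a'^{\,i}R'_i\bigr)\dd u^a\Bigr)=0 .
\]
Up to signs, the matrix $(G,G')$ at the origin is the
pairing~\eqref{eq.lag} between
$H_{n-1}(\Fib)=\ker f_{n-1}\oplus TX_n$ and $TL_0$. Here $f_j$ denotes
the tangent map in degree $j$. This matrix is invertible, so $R=R'=0$
by~\eqref{eq.obs}.

\emph{Non-degeneracy on $\gr T$.} The tangent map of $f$ is homogeneous
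in the order, so it remains wide on $\gr T$. We have
$H_j(\Fib)=\ker f_j\oplus\coker f_{j+1}$. The pairing~\eqref{eq.lag} is
homogeneous of order $2$, except when its second argument lies in
$TL_\mu$. There it is block triangular, and its part of order $2$
consists of the diagonal blocks. These blocks are square. For odd $n$,
one of them pairs $\ker f_\mu$ with itself. For even $n$, one of them
pairs $\coker f_\mu$ with $TL_\mu/\ker f_\mu$, and the image of $f_\mu$
is a Lagrangian subspace. Hence both blocks are invertible.
\end{proof}

\subsection{Conclusion of the proofs}

\begin{proof}[Proof of Theorem~\ref{thm.sym} for $n\geq3$]
A double has a Lagrangian face, so its signature is zero. Conversely, a
regular germ of signature zero is equivalent to a filtered one by
Proposition~\ref{prop.regX}. It has a wide filtered Lagrangian by
Proposition~\ref{prop.cut}, and Theorem~\ref{thm.ext} applies.
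\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.bi}\textup{(a)} and \textup{(b)}]
Put $n=k+1$. Part (b) follows from Proposition~\ref{prop.regL},
Theorem~\ref{thm.ext} and Proposition~\ref{prop.double}. If the base is a
point, that point is regular. So only the cases $k=1$ and $k=2$ of (a)
remain. In both we construct a cube directly and apply
Theorem~\ref{thm.cube}.

The last face $F_I$ of a cube always exists. Indeed, $B_I$ is symplectic
of degree $1$, and the base of its minimal model is a wide Lagrangian.

For $k=1$, take $F_{\{1\}}=F_{\{2\}}$ to be the Lagrangian obtained from
$L$ by Proposition~\ref{prop.fact}, and add the last face.

For $k=2$, take all three faces $F_{\{i\}}$ to be the Lagrangian
$F=L\times T[1]S$ obtained in this way from the minimal pair. We need
only a wide Lagrangian in $Z=F\times_XF$.

The germ $X$ is filtered, with orders $0$ and $2$ only. Give $L$ the
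orders~\eqref{eq.orders}. Its coordinates are $z$ and $v$ of degree $1$
and orders $0$ and $1$, and $b$ of degree $2$ and order $2$. The map $f$
does not raise the order, and $h$ has order $\leq 2$. The pair is
Lagrangian on $\gr T$ by the last paragraph of the proof of
Proposition~\ref{prop.regL}. The function $Qz$ is quadratic in $z$. So
$L$ fails to be filtered only because $Qv$ and $Qb$ may have higher
order. In particular,
\[
 Qv\equiv q(v)\pmod z
\]
for a quadratic map $q$ with constant coefficients.

The construction of $F$ involves only the flow on $X\times T[1]S$ and the
dilations of $T[1]S$. Hence $F\to X$ and the form on $F$ respect the
orders. Each term of $\omega$ contains the differential of a coordinate
of order zero. The same is then true of the correction added to $h$ in
Proposition~\ref{prop.fact}.

The coordinates of order $1$ on $Z$ are $v$ and its copy $v'$. By the
preceding remark, the terms of the symplectic form containing two of
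their differentials are $\pm\bigl(g(\dd v,\dd v)-g(\dd v',\dd v')\bigr)$,
where $g$ is constant and non-degenerate.

Now repeat the proof of Proposition~\ref{prop.cut} with $W=\{v=v'\}$. The
passage to a minimal germ uses only linear combinations of the
coordinates on the two copies of $S$, and $Q$ does not raise their order.
The submanifold $Z'$ is given by $v=v'$ and the vanishing of the
coordinates of order zero and positive degree. The field $Q$ is tangent
to it, because $Q(v-v')\equiv q(v)-q(v')$ modulo $z$ and $z'$. Step~2 of
that proof uses nothing further about $Q$, and it gives the required
Lagrangian.
\end{proof}

\section{The exceptional degree}\label{sec.exc}

For a point $x$ of the base of a $Q$-manifold $L$, the space $H_1(T_xL)$
is a Lie algebra, the \emph{isotropy algebra}. Morphisms induce
homomorphisms of these algebras. A bar will denote reversal of the sign
of a bilinear form.

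Let $\fg_c$ be $\mathfrak{su}(2)$ with $c$ times a fixed positive
invariant form, where $c>0$. A Lagrangian subalgebra of
$\fg_c\oplus\overline{\fg}_{c'}$ is the graph of an isometric isomorphism
of Lie algebras. Automorphisms preserve the Killing form, so
\begin{equation}\label{eq.witt}
 \fg_c\oplus\overline{\fg}_{c'}\ \text{has a Lagrangian subalgebra only
 if}\ c=c'.
\end{equation}
Thus $c$ is an invariant of Witt type, in the sense of the Witt group of
metric Lie algebras; cf.~\cite{dmno}.

\begin{proof}[Proof of Theorem~\ref{thm.sym} for $n=2$]
The quadratic Lie algebra $\fg_1\oplus\overline{\fg}_2$ defines a
symplectic $Q$-manifold of degree $2$ and signature zero over a point. If
it were equivalent to a $2$-fold double, the isotropy algebra of a face
would map onto a Lagrangian subalgebra. This
contradicts~\eqref{eq.witt}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.bi}\textup{(c)}]
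Consider the Courant algebroid over the half-line $c>0$ with zero anchor
and fiber $\fg_c$ at $c$. It corresponds to a symplectic $Q$-manifold $L$
of degree $2$; see~\cite{roy2}. The Poisson bracket makes $L$ a homotopy
Lie bialgebroid of degree $2$. Since the bracket is non-degenerate, the
tangent complex of the double $X$ is acyclic. All points are regular.

\emph{An invariant.} Consider any pair $(X,L)$ of degree $3$ with $TX$
acyclic. By Propositions~\ref{prop.split} and~\ref{prop.poinc}, we have
$\omega=Q\beta$ with $\beta$ closed, and $\beta$ is unique up to $Q$ of a
closed form. The form $\eta=h-f^*\beta$ makes $L$ a symplectic germ of
degree $2$. Equivalences of pairs preserve $\eta$ up to $Q$ of a closed
form. In particular, $\eta$ defines a non-degenerate form on each
isotropy algebra, and equivalences preserve these forms. In our example
the isotropy algebra at $c$ is $\fg_c$, up to a non-zero constant factor
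in the form, which we ignore.

Suppose that a germ of our pair is equivalent to $(D,D_1)$, where $D$ is
a $3$-fold double with base $N$. For $y\in N$ let $\mathfrak a_i(y)$ be
the isotropy algebra of $D_i$ with its form.

The minimal model of $D_1$ is the given germ of $L$. Hence
$\mathfrak a_1(y)\cong\fg_{c(y)}$, where $c\co N\to\R$ is a submersion
that is constant on the orbits of $D_1$. Apply
Propositions~\ref{prop.split} and~\ref{prop.poinc} to $D_2$. They show
that, along the orbit $\mathcal O$ of $D_2$ through $0$, all the
$\mathfrak a_2(y)$ are isometrically isomorphic to a single Lie algebra
$\mathfrak a$.

The faces $D_1$ and $D_2$ together contain all tangent directions of
degree $1$, and $H_0(TD)=0$. So the tangent spaces of their orbits span
$T_0N$. Therefore \emph{$c$ is not constant on $\mathcal O$}.

\emph{A Lagrangian relation.} Let $\Lambda(y)$ be the image of the
isotropy algebra of $D_{12}=D_1\cap D_2$ in
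$\mathfrak a_1(y)\oplus\overline{\mathfrak a_2(y)}$. It is a subalgebra.
It is isotropic, because both forms are restrictions of $-\beta$. We show
that it is Lagrangian; all tangent spaces are taken at $y$.

Let $a_i\in TD_i$, $i=1,2$, be cycles of degree $1$ such that the class
of $(a_1,a_2)$ is orthogonal to $\Lambda(y)$. Write $a_i=\p\tilde a_i$ in
the acyclic complex $TD$. Since $\omega=Q\beta$, orthogonality means that
$\omega(\tilde a_1-\tilde a_2,a)=0$ for all cycles $a\in TD_{12}$ of
degree $1$.

The form $\omega$ identifies $TD/(TD_1+TD_2)$ with the shifted dual of
$TD_{12}$. So the cycle $\tilde a_1-\tilde a_2$ in this quotient is a
boundary:
\[
 \tilde a_1-\tilde a_2=\p e+u_1-u_2,\qquad u_i\in TD_i .
\]
Then $a_1-\p u_1=a_2-\p u_2$ lies in $TD_{12}$. Hence the class of
$(a_1,a_2)$ lies in $\Lambda(y)$.

Choose $y,y'\in\mathcal O$ with $c(y)\neq c(y')$, and compose the
relations $\Lambda(y)$ and $\Lambda(y')$ through $\mathfrak a$. The
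result is a Lagrangian subalgebra of
$\fg_{c(y)}\oplus\overline{\fg}_{c(y')}$. This
contradicts~\eqref{eq.witt}.
\end{proof}

\section{Applications and generalizations}\label{sec.appl}

\subsection{Drinfeld's structures}

By Theorem~\ref{thm.bi}(a), a Lie quasi-bialgebra is equivalent to a Lie
bialgebroid. A Lie algebra with an invariant symmetric tensor is
equivalent to a \emph{double} Lie bialgebroid, and so is every weak Lie
$2$-bialgebra. In general, the number of directions of a multiple Lie
bialgebroid plays the role of the shift of a Poisson structure, and the
cotangent double raises both by one. This is the relation with Drinfeld's
theory asked for in~\cite{vor}.

\begin{example}
The base cannot be kept a point. Consider the Lie quasi-bialgebra given
by the diagonal in $\fg_1\oplus\overline{\fg}_1$. Every Lagrangian
subalgebra is the graph of a rotation of $\R^3$, and so meets the
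diagonal. Thus this quasi-bialgebra is not equivalent to a Lie bialgebra.
\end{example}

\subsection{Singular points}

Regularity was used only to produce a filtration. Where a filtration is
given, Theorem~\ref{thm.ext} applies at singular points as well.

\begin{proposition}
Let $Y$ be any $Q$-germ of degree $\leq n$, and let $H$ be a function of
degree $n+1$ on $Y$ with $QH=0$.
\begin{enumerate}
\item[(a)] The cotangent bundle $T^*[n]Y$, with $H$ added to its
Hamiltonian, is equivalent to an $n$-fold double.
\item[(b)] The germ $Y$ is equivalent to an $n$-fold Lie algebroid.
\end{enumerate}
\end{proposition}

\begin{proof}
Give the coordinates on $Y$ order $0$ and the momenta order $2$. In (a)
this defines a filtered symplectic germ of signature zero, and we apply
Proposition~\ref{prop.cut} and Theorem~\ref{thm.ext}. For (b), apply
Theorem~\ref{thm.ext} to the zero section of $T^*[n+1]Y$.
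\end{proof}

We do not know whether Theorem~\ref{thm.bi}(b) holds at all singular
points, nor what the obstructions are to gluing the local models. By
Theorem~\ref{thm.cube}, the first question would be answered positively
by finding Lagrangians in the successive germs $B_\sigma$.

\end{document}
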